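\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Linearly ordered colourings with $0.726\log_2 n$ colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a linearly ordered (LO) colouring of a hypergraph, the largest colour in
every edge must appear just once. H{\aa}stad, Martinsson, Nakajima, and
\v{Z}ivn\'y showed that an LO 2-colourable 3-uniform hypergraph on $n$ vertices
can be LO coloured with $\log_2 n$ colours in polynomial time~[APPROX'24].
Bedert, Nakajima, Okrasa, and \v{Z}ivn\'y lowered this to $0.999\log_2 n$ by
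merging vertices that agree in all LO 2-colourings until $O(n^{2-\varepsilon})$
edges remain, where $\varepsilon\approx0.0028$~[FOCS'25]. We give a
deterministic polynomial-time algorithm that uses $0.726\log_2 n$ colours. Its
main ingredient is a merging procedure that leaves $O(n^{\theta})$ edges, where
$\theta=\log_{27/4}27=1.72598\ldots$. This exponent is best possible, so we also
determine the exponent of strong sparsification for monotone 1-in-3-SAT.
\end{abstract}

\section{Introduction}

In an \emph{approximate colouring} problem the input is promised to have a
colouring with very few colours, and the task is to find a colouring that may
use more. For 3-colourable graphs on $n$ vertices, the known polynomial-time
algorithms need $n^{\Omega(1)}$ colours; a recent bound is
$O(n^{0.1537})$~\cite{DKYY26}. The situation is similar for non-monochromatic
colourings of 2-colourable 3-uniform hypergraphs~\cite{KNS01}, where achieving
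any constant number of colours is NP-hard~\cite{DRS05}.

Barto, Battistelli, and Berg~\cite{BBB21} proposed a variant for which far fewer
colours turn out to suffice. A \emph{linearly ordered} (LO) $k$-colouring of a
hypergraph, also called a unique-maximum colouring~\cite{CKP13}, is a map from
its vertices to $\{0,\ldots,k-1\}$ whose maximum on each edge is attained exactly
once. Suppose that we are given an LO 2-colourable 3-uniform hypergraph. Finding
an LO $k$-colouring is conjectured to be NP-hard for every constant
$k$~\cite{BBB21}, and Krokhin and Vagnozzi~\cite{KV26} proved this for $k=3$.
Early algorithms used $O^*(n^{1/3})$ colours~\cite{NZ23} and $O^*(n^{1/5})$
colours~\cite{LNR24}. H{\aa}stad, Martinsson, Nakajima, and
\v{Z}ivn\'y~\cite{HMNZ24} brought the number down to $\log_2 n$. The best earlier
bound that we know of is $0.999\log_2 n$, due to Bedert, Nakajima, Okrasa, and
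\v{Z}ivn\'y~\cite{BNOZ25}.

Our main result lowers the leading constant to $\theta-1$, where throughout
\[
  \theta=\frac{\log 27}{\log(27/4)}=1.72598\ldots .
\]

\begin{theorem}\label{thm:main}
Every LO 2-colourable 3-uniform hypergraph on $n\geq 7$ vertices can be LO
coloured in deterministic polynomial time with
\[
  (\theta-1)\log_2 n+O\Bigl(\frac{\log n}{\log\log n}\Bigr)
\]
colours. Consequently, it can also be LO coloured in deterministic polynomial
time with at most $0.726\log_2 n$ colours.
\end{theorem}

The algorithm first merges vertices and then colours the result. Merging may put
a vertex into an edge twice, so we work with slightly more general objects than
hypergraphs. An \emph{instance} is a pair $(V,R)$, where $R\subseteq V^3$ is a
set of triples closed under permuting coordinates. A hypergraph becomes an
instance by listing each edge in all six orders. To an instance we attach the
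equations
\begin{equation}\label{eq:system}
  v_x+v_y+v_z=1\qquad\text{for all }(x,y,z)\in R .
\end{equation}
An LO colouring of an instance must attain its maximum in exactly one position
of each triple. Thus the LO 2-colourings are the 0/1 solutions
of~\eqref{eq:system}, and finding one is the problem monotone 1-in-3-SAT.

Call two distinct vertices \emph{twins} if they are equal in every 0/1 solution.
Merging two twins into one vertex preserves the 0/1 solutions, and any LO
colouring of the merged instance pulls back to an LO colouring of the original
one. Two distinct vertices are \emph{neighbours} if some triple contains both.
An instance is \emph{$\Delta$-degenerate} if its vertices can be ordered so that
each has at most $\Delta$ earlier neighbours.

\begin{theorem}\label{thm:merge}
Given an instance on $n$ vertices, one can find in deterministic polynomial time
a sequence of merges of twins after which the instance has at most $2n^{\theta}$
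triples and is $2n^{\theta-1}$-degenerate.
\end{theorem}

Neither exponent can be lowered, even with unlimited running time
(Remark~\ref{rem:tight}).

In Section~\ref{sec:colour} we show that roughly $\log_2\Delta$ colours suffice
for a $\Delta$-degenerate instance in which no two vertices are forced to be
equal modulo~2, and we deduce Theorem~\ref{thm:main}.
Theorem~\ref{thm:merge} is proved in Section~\ref{sec:merge}, along the following
lines. In a dense instance we keep passing to smaller parts that are at least as
dense. When our attempts to do so fail, the rational solutions of the equations
of the current part form a space of dimension only $O((\log n)^{8/5})$. This is
too large for exhaustive search, but a three-way branching lowers the dimension
by $\Omega((\log n)^{5/8})$ at each step. Since $\frac85-\frac58<1$, we can list
\emph{all} 0/1 solutions of the part in polynomial time. The list reveals either
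twins or yet another smaller part.

\paragraph{Related work.}
Reducing the number of constraints by merging twins is called \emph{strong
sparsification}. The notion and its application to LO colouring are due to
Bedert et al.~\cite{BNOZ25}, who trace the idea of merging to
Blum~\cite{Blum94}. Using the polynomial Freiman--Ruzsa theorem~\cite{GGMT25},
they obtained $O(n^{2-\varepsilon})$ triples with $\varepsilon\approx0.0028$, and
they showed that the exponent cannot be less than $1.725\ldots$. An inequality of
Kane and Tao~\cite{KT17} implies that an instance without twins has at most
$n^\theta$ triples. This does not in itself give an algorithm, because it is
coNP-hard to decide whether two given vertices are twins. Our contribution is to
reach the bound of Kane and Tao efficiently, and we use the one-dimensional case
of their inequality to do so.

The rounds of our colouring algorithm are those of~\cite{HMNZ24}: solve the
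equations modulo~2 and give the next colour to the zeros. That paper also
achieves $2+\frac12\log_2 m$ colours for $m$ edges, which together with
Theorem~\ref{thm:merge} would give the constant $\theta/2\approx0.863$. We reach
$\theta-1$ by tracking high moments of the degrees instead of the number of
edges. Bounding such moments through the ranks of tuples is familiar from the
analysis of linear hashing; see~\cite{ADMPT99}.

Passing to a densest part in order to gain expansion is a standard device in
extremal combinatorics. Our dimension bound was inspired by the theorem of
Arora, Barak, and Steurer~\cite{ABS15} that a graph in which small sets expand
has few large eigenvalues, although our proof does not use that theorem.

\section{Colouring with equations modulo 2}\label{sec:colour}

We need small-bias sample spaces~\cite{NN93,AGHP92}. Given $d$ and
$\varepsilon>0$, one can construct, in time polynomial in $d$ and
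$1/\varepsilon$, a multiset $\Gamma\subseteq\mathbb{F}_2^d$ such that
$|\mathbb{E}_{a\in\Gamma}(-1)^{b(a)}|\leq\varepsilon$ for every non-constant
affine function $b\colon\mathbb{F}_2^d\to\mathbb{F}_2$.

\begin{lemma}\label{lem:colour}
Let $n\geq4$ and $\Delta\geq1$, and let $(V,R)$ be an LO 2-colourable
$\Delta$-degenerate instance with at most $n$ vertices. Suppose that any two
distinct vertices differ in some solution of~\eqref{eq:system} modulo~2. Then an
LO colouring with $\log_2\Delta+O(\log n/\log\log n)$ colours can be found in
deterministic polynomial time.
\end{lemma}

\begin{proof}
We may assume that $\Delta\leq n$. By repeatedly removing a vertex with the
fewest neighbours, we find an order in which each vertex has at most $\Delta$
earlier neighbours. Parametrise the solutions modulo~2 by an affine map
$a\mapsto v(a)$ on $\mathbb{F}_2^d$, where $d\leq n$, and put
$b_x(a)=1+v(a)_x$. By assumption, the affine functions $b_x$ are pairwise
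distinct. Let
\[
  r=4+\bigl\lfloor\tfrac12\log_2\log_2 n\bigr\rfloor ,
\]
and let $\Gamma$ be as above with $\varepsilon=2^{-r}$. Given a partial colouring,
write $t_x$ for the number of uncoloured earlier neighbours of $x$, and define
\[
  \Phi=\sum_{x\in V:\ t_x\geq 2^r}t_x^{\,r}.
\]
Starting with all vertices uncoloured, we proceed as follows. Each new colour is
larger than all those used before it.
\begin{enumerate}
\item While $\Phi>0$, perform a \emph{round}: give one new colour to all
  uncoloured vertices $x$ with $v(a)_x=0$, where $a\in\Gamma$ is chosen to
  minimise the resulting value of $\Phi$.
\item Now $t_x<2^r$ for all $x$. Colour the remaining vertices greedily, in
  order, with $2^r$ new colours, so that neighbours among them get different
  colours.
\item If some vertex $p$ equals $1$ in all solutions modulo~2, recolour it with a
  new colour. (There is at most one such vertex.)
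\end{enumerate}

We first check that the result is an LO colouring. The vertex $p$, if it exists,
has colour $1$ in the promised LO 2-colouring. It therefore occurs at most once
in any triple, and it is the unique maximum of each triple containing it. The
equation of a triple $(x,x,y)$ forces $y=p$, so every other triple consists of
three distinct vertices. If none of the three is coloured in Step~1, they get
distinct colours in Step~2. Otherwise, consider the first round that colours one
of them. As $v(a)$ has an odd number of ones on the triple, this round colours
exactly two of them, and the third gets a larger colour later.

It remains to bound the number of rounds. Let $a$ be uniform in $\Gamma$. If
$g_1,\ldots,g_j$ are linearly independent affine functions and $j\leq r$, then
\[
  \Pr[g_1(a)=\cdots=g_j(a)=0]
  =2^{-j}\sum_{J\subseteq\{1,\ldots,j\}}\mathbb{E}(-1)^{\sum_{i\in J}g_i(a)}
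  \leq 2^{-j}+\varepsilon\leq 2\cdot2^{-j},
\]
because for $J\neq\emptyset$ the function $\sum_{i\in J}g_i$ is either
non-constant or identically $1$. Let $N$ be a set of $t\geq2^r$ uncoloured
vertices. A round using $a$ leaves $t'=|\{y\in N: b_y(a)=0\}|$ of them
uncoloured, and
\[
  \mathbb{E}\,(t')^r
  \leq 2\sum_{(y_1,\ldots,y_r)\in N^r}2^{-\rank(b_{y_1},\ldots,b_{y_r})}
  \leq 2\prod_{j=1}^{r}\frac{t+2^{j-1}}{2}
  \leq 2e^{2^r/t}\Bigl(\frac t2\Bigr)^r\leq 2^{3-r}t^r .
\]
The second inequality holds since, once $y_1,\ldots,y_{j-1}$ are fixed, all but
at most $2^{j-1}$ choices of $y_j$ increase the rank. Here we use that the
functions $b_y$ are distinct.

A vertex with $t_x<2^r$ never contributes to $\Phi$ again. Hence every round
multiplies $\Phi$ by at most $2^{3-r}$. Since $\Phi$ is an integer and is
initially at most $n\Delta^r$, the number of rounds is at most
\[
  1+\frac{\log_2n+r\log_2\Delta}{r-3}\leq 1+\log_2\Delta+\frac{4\log_2n}{r-3}.
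\]
Steps 2 and 3 add $2^r+1=O(\sqrt{\log n})$ colours. Each round takes polynomial
time, as $\Gamma$ has polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:merge}. If two vertices of the resulting instance agree
in all solutions modulo~2, which Gaussian elimination detects, then they are
twins; merge them and start again. After at most $n$ iterations we have an
instance that satisfies the hypotheses of Lemma~\ref{lem:colour} with
$\Delta=2n^{\theta-1}$. We colour it and pull the colouring back to the input.

As $\theta-1<0.726$, this uses at most $0.726\log_2n$ colours once $n$ exceeds an
absolute constant. Below that constant we find an LO 2-colouring by exhaustive
search, which suffices because $0.726\log_27>2$.
\end{proof}

\section{\texorpdfstring{Merging vertices using $\mathbb{Q}$ and $\mathbb{Z}$}
{Merging vertices using Q and Z}}\label{sec:merge}

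Let $(V,R)$ be an instance with at most $n$ vertices, where $n\geq2$, and put
$L=\log_2n$. We do not assume that the instance is LO 2-colourable. All implied
constants are absolute. To keep the arithmetic exact, we fix a rational number
$c$ with denominator $100n$ such that $\theta/3\leq c\leq\theta/3+1/(50n)$. Then
\[
  \tfrac47\leq c\leq1\qquad\text{and}\qquad n^{3c}\leq2n^\theta .
\]
We can compare a rational with the $c$th power of another in polynomial time by
raising both to the power $100n$.

A \emph{box} is a set $B=B_1\times B_2\times B_3\subseteq V^3$, and the sets
$B_i$ are its \emph{sides}. The \emph{density} of a nonempty box $B$ is
$|R\cap B|/|B|^c$. An \emph{improvement} of $B$ is a nonempty box $Q\subsetneq B$
whose density is at least that of $B$.

Fix a box $B$ for which $T=R\cap B$ is nonempty. We replace its sides by disjoint
copies and write $U$ for their union. The \emph{equations of $B$} are the
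equations $v_x+v_y+v_z=1$ for $(x,y,z)\in T$, with one variable for each element
of $U$. Any 0/1 solution of~\eqref{eq:system} induces a 0/1 solution of the
equations of $B$. Our aim is either to improve $B$ or to list all 0/1 solutions
of its equations.

Give each $x\in B_i$ the weight $\mu(x)=1/|B_i|\geq1/n$, so that each side has
total weight $1$. For a box $Q=Q_1\times Q_2\times Q_3\subseteq B$, let
\[
  \pi(Q)=\frac{|T\cap Q|}{|T|},\qquad
  \vol(Q)=\frac{|Q|}{|B|}=\mu(Q_1)\mu(Q_2)\mu(Q_3).
\]
We say that $Q$ \emph{passes} if $\pi(Q)\leq\vol(Q)^c$. Both $B$ and the empty
box pass, so a box that fails is an improvement of $B$. A box that passes
satisfies
\begin{equation}\label{eq:pass}
  \pi(Q)\leq\vol(Q)^{4/7}.
\end{equation}
The algorithm will test polynomially many boxes and stop if one of them fails.

The first boxes tested are those obtained by deleting one vertex from one side of
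$B$. If they pass, then each $x\in U$ lies in at least a fraction
$1-(1-\mu(x))^c\geq c\mu(x)\geq\mu(x)/2$ of the triples in $T$. Thus, for a
uniformly random triple $(x_1,x_2,x_3)\in T$,
\begin{equation}\label{eq:degree}
  \Pr[x_i\in S]\geq\mu(S)/2\qquad\text{for all $i$ and all }S\subseteq B_i .
\end{equation}

We now show that rational solutions of the homogeneous equations have light
tails. Equip $\mathbb{Q}^U$ with the inner product
$\langle f,g\rangle=\sum_{x\in U}\mu(x)f_xg_x$ and the corresponding norm. Since
$\frac43\cdot2^{-1/4}>1$, there is a positive integer $k_0$ such that
\begin{equation}\label{eq:k0}
  (2k)^{7/3}\,2^{-\frac43\cdot2^{-1/4}(k-1)^{5/4}}\leq2^{-k^{5/4}}
  \qquad\text{for all }k>k_0 .
\end{equation}
Fix a positive integer $\lambda$ with $\lambda^{-2}\leq2^{-k_0^{5/4}}$. Both $k_0$
and $\lambda$ are absolute constants. For a nonzero $f\in\mathbb{Q}^U$ and an
integer $k\geq0$, put
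\[
  S_k(f)=\{x\in U:|f_x|\geq k\lambda\|f\|\}.
\]
The \emph{level boxes} of $f$ are the boxes
$\prod_{i=1}^3(S_{k_i}(f)\cap B_i)$ with $k_1,k_2,k_3\geq0$. Chebyshev's
inequality gives $\mu(S_k(f))\leq(k\lambda)^{-2}$ for $k\geq1$. In particular
$S_k(f)$ is empty for $k>\sqrt n$, so all level boxes can be tested in polynomial
time.

\begin{lemma}\label{lem:tails}
Assume~\eqref{eq:degree}. Let $f\in\mathbb{Q}^U$ be nonzero and satisfy
$f_x+f_y+f_z=0$ for all $(x,y,z)\in T$. If all level boxes of $f$ pass, then
$\mu(S_k(f)\cap B_i)\leq2^{-k^{5/4}}$ for all $k\geq0$ and all $i$.
\end{lemma}

\begin{proof}
Write $S_k=S_k(f)$ and $s_k=\max_i\mu(S_k\cap B_i)$. We use induction on $k$. We
have $s_0=1$, and for $1\leq k\leq k_0$ the claim follows from
$s_k\leq\lambda^{-2}$. So let $k>k_0$, assume that $s_k>0$, and suppose by
symmetry that $s_k=\mu(S_k\cap B_1)$.

Take $(x,y,z)\in T$ with $x\in S_k$. Then $|f_y|+|f_z|\geq k\lambda\|f\|$. Let $a$
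be the largest integer in $\{0,\ldots,k-1\}$ with $y\in S_a$, and let $b=k-1-a$.
Either $b=0$ or $|f_y|<(a+1)\lambda\|f\|$, and in both cases $z\in S_b$. Hence the
triples with $x\in S_k$ are covered by $k$ level boxes, and~\eqref{eq:degree}
and~\eqref{eq:pass} give
\[
  \frac{s_k}{2}\leq\sum_{a+b=k-1}(s_ks_as_b)^{4/7}.
\]
By convexity, $a^{5/4}+b^{5/4}\geq2^{-1/4}(k-1)^{5/4}$ whenever $a+b=k-1$. The
induction hypothesis therefore yields
\[
  s_k^{3/7}\leq2k\cdot2^{-\frac47\cdot2^{-1/4}(k-1)^{5/4}} .
\]
Raising this to the power $7/3$ and applying~\eqref{eq:k0} completes the
induction.
\end{proof}

By a \emph{system} we mean the equations of $B$ together with any further
equations of the forms $v_x=0$ and $v_x=v_y$. Its \emph{dimension} is the
dimension of the space of rational solutions of the corresponding homogeneous
equations. A system is \emph{reduced} if it has an integer solution, and any two
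variables that are congruent modulo~2 in all integer solutions are equal in all
integer solutions.

One can decide in polynomial time whether a system has an integer solution, and
if so find one together with a basis of the lattice of homogeneous integer
solutions~\cite[Section~5.3]{Sch86}. From these we can read off any pair $x,y$
that violates the definition above, and add the equation $v_x=v_y$. This does not
change the 0/1 solutions, because two bits of the same parity are equal, and it
does not increase the dimension. No pair is used twice. So in polynomial time we
either reach a reduced system or learn that there is no 0/1 solution. We call
this \emph{reducing} the system.

Let $\Sigma$ be a reduced system of dimension $D$, with homogeneous solution
space $W\subseteq\mathbb{Q}^U$. The \emph{class} $[x]$ of $x\in B_i$ consists of
the vertices $y\in B_i$ with $v_y=v_x$ in all integer solutions $v$ of $\Sigma$.
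Each $g\in W$ has a nonzero multiple that is a difference of two integer
solutions, so $g$ is constant on every class. For $x\in U$, let $f^x$ be the
unique vector in $W$ such that
\[
  \langle f^x,g\rangle=g_x\qquad\text{for all }g\in W .
\]
The classes and the vectors $f^x$ are computable in polynomial time. Finally, put
\[
  \eta=2^{-\lfloor\sqrt{L/6}/\lambda\rfloor^{5/4}},
\]
so that $\log_2(1/\eta)=\Omega(L^{5/8})$ for large $n$.

\begin{lemma}\label{lem:dimension}
Assume~\eqref{eq:degree}, and suppose that the level boxes of all nonzero vectors
$f^x$ pass. Then $D=O(L^{8/5})$. Moreover, if $D>L$, then a fraction
$\Omega(L^{-3/5})$ of the triples in $T$ contain a vertex $x$ with
$\mu([x])\leq\eta$.
\end{lemma}

\begin{proof}
Let $\ell_x=\|f^x\|^2$, which is also the value of $f^x$ at $x$. If
$g^1,\ldots,g^D$ is an orthonormal basis of the real span of $W$, then
$f^x=\sum_jg^j_x\,g^j$ and $\ell_x=\sum_j(g^j_x)^2$. Therefore
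\begin{equation}\label{eq:trace}
  \sum_{x\in U}\mu(x)\ell_x=D .
\end{equation}
The vector $f^x$ takes the value $\ell_x=\sqrt{\ell_x}\,\|f^x\|$ on all of $[x]$.
By Lemma~\ref{lem:tails} (or trivially, if $f^x=0$),
\begin{equation}\label{eq:class}
  \frac1n\leq\mu([x])\leq2^{-\lfloor\sqrt{\ell_x}/\lambda\rfloor^{5/4}} .
\end{equation}
Hence $\ell_x\leq\lambda^2(L^{4/5}+1)^2=O(L^{8/5})$ for every $x$. As $\mu(U)=3$,
the first claim follows from~\eqref{eq:trace}.

Now suppose that $D>L$, and let $Z=\{x\in U:\ell_x\geq L/6\}$. The vertices
outside $Z$ contribute at most $L/2$ to~\eqref{eq:trace}, so those in $Z$
contribute at least $L/2$. It follows that $\mu(Z)=\Omega(L^{-3/5})$.
Applying~\eqref{eq:degree} to the side on which $Z$ has the largest weight, we
see that a fraction $\Omega(L^{-3/5})$ of the triples meet $Z$.
By~\eqref{eq:class}, every $x\in Z$ has $\mu([x])\leq\eta$.
\end{proof}

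A \emph{cell} is a box whose sides are classes and which contains a triple of
$T$. The cells partition $T$, so there are at most $n^3$ of them. Any two sides
of a cell determine the third, because $v_x+v_y+v_z=1$ for every $(x,y,z)$ in the
cell and every integer solution $v$ of $\Sigma$. The next lemma provides the
branching step.

\begin{lemma}\label{lem:branch}
In addition to the hypotheses of Lemma~\ref{lem:dimension}, suppose that all
cells pass, that $D>L$, and that $n$ exceeds a suitable absolute constant $n_0$.
Then we can find in polynomial time three systems
$\Sigma_1,\Sigma_2,\Sigma_3\supseteq\Sigma$, each of dimension at most
$D-\Omega(L^{5/8})$, such that every 0/1 solution of $\Sigma$ satisfies at least
one of them.
\end{lemma}

\begin{proof}
Let $K=\eta^{-1/14}$, and call a class \emph{poor} if it is a side of at most $K$
cells. We first show that some cell has no poor side. Let $\mathcal{C}$ be the
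set of cells $Q$ such that $\vol(Q)\leq\eta$ and $Q_1$ is poor. Then
$\sum_{Q\in\mathcal{C}}\mu(Q_1)\leq K$. Also
$\sum_{Q\in\mathcal{C}}\mu(Q_2)\mu(Q_3)\leq1$, since $Q_2$ and $Q_3$ determine
$Q$. Using~\eqref{eq:pass}, the identity $\frac47=\frac1{14}+\frac12$, and the
Cauchy--Schwarz inequality, we get
\[
  \sum_{Q\in\mathcal{C}}\pi(Q)
  \leq\eta^{1/14}\sum_{Q\in\mathcal{C}}\sqrt{\mu(Q_1)}\sqrt{\mu(Q_2)\mu(Q_3)}
  \leq\eta^{1/14}\sqrt K=\eta^{1/28}.
\]
The same holds for the other two sides. So the cells of volume at most $\eta$
that have a poor side contain at most a fraction
$3\eta^{1/28}=2^{-\Omega(L^{5/8})}$ of $T$. By Lemma~\ref{lem:dimension}, the
cells of volume at most $\eta$ together contain a fraction $\Omega(L^{-3/5})$ of
$T$, which is larger when $n>n_0$. Hence some cell
$C=C_1\times C_2\times C_3$ has no poor side. We find one by choosing the cell
whose least used side belongs to as many cells as possible.

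Fix $i\in\{1,2,3\}$ and any $j\neq i$. More than $K$ cells have $i$th side $C_i$,
and their $j$th sides are distinct classes. Let $Y_i$ contain one vertex from
each of these classes, and let $\Sigma_i$ be $\Sigma$ together with the equations
$v_y=0$ for $y\in Y_i$. A 0/1 solution $w$ of $\Sigma$ is constant on classes, and
it equals $1$ on exactly one side of each cell. If $C_i$ is the side of $C$ on
which it equals $1$, then $w$ vanishes on $Y_i$, and so it satisfies $\Sigma_i$.

The dimension of $\Sigma_i$ is $D-q$, where $q$ is the dimension of the
restriction of $W$ to $Y_i$. The restrictions to $Y_i$ of the integer solutions
of $\Sigma$ form a coset of a lattice of rank $q$, say
$u^0+\mathbb{Z}u^1+\cdots+\mathbb{Z}u^q$ with
$u^0,\ldots,u^q\in\mathbb{Z}^{Y_i}$. Label each $y\in Y_i$ by the vector
$(u^0_y,\ldots,u^q_y)$ modulo~2. Two vertices with the same label are congruent
modulo~2 in all integer solutions, and so lie in the same class because $\Sigma$
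is reduced. The labels are therefore distinct. Thus $2^{q+1}\geq|Y_i|>K$, and
$q\geq\log_2K-1=\Omega(L^{5/8})$.
\end{proof}

\begin{lemma}\label{lem:list}
Given a box $B$ that meets $R$, we can find in deterministic polynomial time
either an improvement of $B$ or the list of all 0/1 solutions of the equations
of~$B$.
\end{lemma}

\begin{proof}
If $n\leq n_0$, use exhaustive search. Otherwise, test the boxes that
ensure~\eqref{eq:degree}, and then run the following recursive procedure on the
equations of $B$. If any tested box fails, stop altogether and return that box.
\begin{enumerate}
\item Reduce the current system. If this shows that it has no 0/1 solution,
  return the empty list.
\item If its dimension $D$ is at most $L$, choose $D$ variables that determine
  all the others over $\mathbb{Q}$. Try the $2^D\leq n$ assignments of bits to
  them, and return the 0/1 solutions found.
\item Otherwise, test all cells and the level boxes of all nonzero vectors $f^x$.
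  Recurse on the three systems given by Lemma~\ref{lem:branch}, and return the
  union of the three lists.
\end{enumerate}
If no test fails, the output is correct by Lemma~\ref{lem:branch}. Whenever the
procedure branches, the dimension is $O(L^{8/5})$ by Lemma~\ref{lem:dimension},
and it drops by $\Omega(L^{5/8})$ in each branch. The depth of the recursion is
thus $O(L^{8/5-5/8})=O(L^{39/40})$, and the number of calls is
$3^{O(L^{39/40})}=n^{o(1)}$. Every system has $O(n^3)$ distinct equations with
coefficients in $\{0,\pm1\}$, so each call takes polynomial time.
\end{proof}

So far we have used only that $\frac47\leq c\leq1$. The value of $\theta$ enters
through the following inequality of Kane and Tao, which is the one-dimensional
case of~\cite[Theorem~2]{KT17}; Ivanisvili~\cite{Iva17} gave another proof. For
all $\alpha_1,\alpha_2,\alpha_3\in[0,1]$,
\begin{equation}\label{eq:KT}
  \sum_{i=1}^3\Bigl(\alpha_i\prod_{j\neq i}(1-\alpha_j)\Bigr)^{\theta/3}\leq1 .
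\end{equation}

\begin{lemma}\label{lem:twins}
Given a box of density greater than $1$, we can find a pair of twins in
deterministic polynomial time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:list} to the given box $B$. If it returns an improvement,
start again with that box. Otherwise we have all 0/1 solutions of the equations
of $B$.

Suppose that one of them, $w$, is not constant on some side of $B$. For
$i=1,2,3$, let $Q^i\subseteq B$ be the box of triples on which $w$ is $1$ in
position $i$ and $0$ in the other two positions. None of these boxes equals $B$,
and together they partition $T$. Since $c\geq\theta/3$, applying~\eqref{eq:KT}
with $\alpha_i=\mu(\{x\in B_i:w_x=1\})$ gives
\[
  \sum_{i=1}^3\vol(Q^i)^c\leq1=\sum_{i=1}^3\pi(Q^i).
\]
So there is an $i$ with $\pi(Q^i)>0$ and $\pi(Q^i)\geq\vol(Q^i)^c$. This $Q^i$ is
an improvement of $B$, and we start again with it.

Each improvement decreases $|B_1|+|B_2|+|B_3|$. After at most $3n$ of them we
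reach a box, still of density greater than $1$, such that every 0/1 solution of
its equations is constant on each side. Every 0/1 solution of~\eqref{eq:system}
is then constant on each side too. A box with a single element has density at
most $1$, so some side contains two vertices, and these are twins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
We may assume that $n\geq2$. We keep $n$ and $c$ fixed as the instance $(V,R)$
shrinks, and put $\Delta=2n^{\theta-1}\geq n^{3c-1}$.

If $|R|>2n^\theta$, then the box $V^3$ has density greater than $1$. If the
instance is not $\Delta$-degenerate, then repeatedly discarding a vertex with at
most $\Delta$ remaining neighbours leaves a nonempty set $S$ in which every vertex
has more than $\Delta$ neighbours. As $R$ is closed under permutations, each
ordered pair $(x,y)$ of neighbours extends to a triple $(x,y,z)\in R$. Using
$2c>1$, we obtain
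\[
  |R\cap(S\times S\times V)|>|S|\,n^{3c-1}\geq|S|\cdot|S|^{2c-1}|V|^c
  =|S\times S\times V|^c ,
\]
so again we have a box of density greater than $1$. In either case
Lemma~\ref{lem:twins} provides twins, which we merge. After fewer than $n$ merges
neither case applies.
\end{proof}

\begin{remark}\label{rem:tight}
The extremal example of Kane and Tao~\cite{KT17} shows that both exponents in
Theorem~\ref{thm:merge} are optimal; compare the lower bound in~\cite{BNOZ25}.
Take as vertices the $d$-element subsets of a set of size $3d$, and as edges the
partitions of that set into three such subsets. Each element gives an LO
2-colouring, in which the subsets containing it have colour $1$, so there are no
twins. There are $n=\binom{3d}{d}=(27/4)^{d-o(d)}$ vertices, each with
$\binom{2d}{d}=n^{\theta-1-o(1)}$ neighbours, and hence $n^{\theta-o(1)}$ triples.
\end{remark}

\section{Concluding remarks}

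Our bound on the number of colours is still logarithmic, and the gain is
asymptotic. The constants in Section~\ref{sec:merge} are very large, and our
polynomial bound on the running time is much worse than the $O(n^3+nm)$
of~\cite{HMNZ24}.

By Remark~\ref{rem:tight}, no method of merging twins can make
Lemma~\ref{lem:colour} yield a constant below $\theta-1$. This is not a lower
bound for LO colouring, as the hypergraphs in that remark are easy to colour.
Indeed, Lemma~\ref{lem:list} lets us find dense parts whose 0/1 solutions can all
be listed. We do not know how to combine the solutions of many overlapping parts
into a colouring, and we leave open whether $o(\log n)$ colours can be achieved
in polynomial time.

\end{document}
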